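\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[noend]{algpseudocode}
\usepackage{float}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Commutativity without witnesses: a short proof of the \\ distributional bounds for latin transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algorithmic Lov\'{a}sz Local Lemma finds a latin transversal in any $n \times n$ array in which no color is used more than $27n/256$ times. Harris, Iliopoulos \& Kolmogorov showed that the transversal it finds contains each cell with probability between $0.53/n$ and $1.59/n$, whatever the order of the resamplings. Their proof counts witness DAGs and analyzes their sinks through matching theory.

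We give a short, self-contained proof, with slightly better constants, which keeps no record of the history of the algorithm. It builds a supermartingale one row or column at a time, by the induction used for the existential Local Lemma. The same induction bounds the running time and output distribution for any matrix-commutative resampling oracle under Shearer's criterion.
\end{abstract}

\section{Introduction}

The Lov\'{a}sz Local Lemma (LLL) \cite{EL} shows that a family of unlikely, sparsely dependent bad events can be avoided simultaneously. A standard application concerns an $n \times n$ array of colors in which each color occurs at most $\Delta$ times. A \emph{latin transversal} is a permutation $\pi$ for which the cells $(x, \pi x)$ have distinct colors. Erd\H{o}s \& Spencer \cite{ES} introduced the lopsided LLL to show that one exists when $\Delta$ is a small multiple of $n$, and Bissacot et al.\ \cite{BFPS} reached the range $\Delta \leq \frac{27}{256} n$.

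Moser \& Tardos \cite{MT} made the LLL constructive for product spaces, and Harris \& Srinivasan \cite{HS} did so for permutations. Both algorithms fit the following template (see \cite{HV}). The bad events are called \emph{flaws}, and each flaw $f$ comes with a randomized \emph{resampling oracle} $\mathbf R_f$. For latin transversals, a flaw is a pair of cells of the same color, and the oracle performs two random swaps.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Sample $\pi$ from the initial distribution $\mu$
\While{$\pi$ has a flaw}
\State Let the selection rule name a flaw $f$ of $\pi$
\State Replace $\pi$ by $\mathbf R_f(\pi)$
\EndWhile
\end{algorithmic}
\caption{The Search Algorithm}
\end{algorithm}

The selection rule is arbitrary: it may use randomness and the entire past. Kolmogorov \cite{Kol} showed that this freedom is harmless for oracles which commute in a suitable sense, and Iliopoulos \cite{Ili} bounded the output distribution of such oracles. For latin transversals, Harris \cite{Har} showed that each cell is used with probability at most $\frac{5}{3n}$. Harris, Iliopoulos \& Kolmogorov \cite{HIK} then recast commutativity as an identity between transition matrices, and proved that this probability lies between $0.53/n$ and $1.59/n$. Their precise constants are $17/32$ and $203/128 = 1.5859\ldots$ (Theorems 1.1 and 7.11 of the arXiv version, whose numbering we follow). We give a simpler proof of this result, in a slightly stronger form.

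\begin{theorem}
\label{main}
Suppose that no color occurs more than $\Delta \leq \frac{27}{256} n$ times. Under any selection rule, the Search Algorithm stops after at most $0.15 n$ resamplings in expectation, and its output $\pi$ is a latin transversal with
$$
0.54/n \leq \Pr(\pi x = y) \leq 1.585/n \qquad \text{for all $x,y$.}
$$
\end{theorem}

\subsection{Overview of our approach}

The proof in \cite{HIK} explains each event by a witness DAG, bounds the probability of each DAG by a matrix product, and sums these bounds with the cluster-expansion criterion. The stated constants need three more ingredients: a second construction of DAGs, an analysis of their sinks by submodularity of matching numbers, and a separate theorem on flaws which partially cause an event.

We use none of these. We look instead for a \emph{potential}, a nonnegative function of the current state whose expected value no resampling can increase. Suppose that $\phi$ has this property for all flaws outside some row. To accommodate a flaw $f$ in that row, we must add the function $A_f \phi$, where $A_f$ is the transition matrix of $f$. By commutativity, $A_f \phi$ inherits the property for all flaws which share no row or column with $f$. So only three further rows and columns need repair, and induction takes care of them. The corrections form a geometric series of ratio $1/4$. This is Lemma~\ref{ext}, and the rest of the proof consists of applications of it.

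Several ingredients come from earlier work. The matrix viewpoint, and the factorization of a flaw's matrix over its cells, are from \cite{HIK}, which builds on \cite{AIS,Obl,Kol}. The shape of the induction is that of the existential proofs \cite{EL,She,HVshort}; treating a whole clique of events in one step is as in \cite{GK,KSX}. Potentials are the excessive functions of gambling theory \cite{DS}. The saving in Section~\ref{sec:detail} rests on an observation of \cite{Har,HIK}, that the row and the column of a cell need not both be charged. Our lower bound, like that of \cite{HIK}, accounts for the ways of losing a cell of the initial permutation. To our knowledge, the inductive construction of potentials is new.

\subsection{Outline of the paper}

Section~\ref{sec:comm} verifies four identities for random swaps. Section~\ref{sec:pot} constructs potentials. Section~\ref{sec:simple} turns them into upper and lower bounds on $\Pr(\pi x = y)$, and Section~\ref{sec:detail} sharpens one constant to finish the proof of Theorem~\ref{main}. Section~\ref{sec:general}, which is not needed for that theorem, applies the induction to general commutative oracles.

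\subsection{Definitions}

We regard a permutation $\pi$ of $[n]$ as the set of cells $(x,\pi x)$. A \emph{line} is a row or a column. A \emph{flaw} is a set $f$ of two cells of the same color with no common line, and it holds at $\pi$ if $f \subseteq \pi$. The set of flaws is $\cF$. We write $V(a)$ for the two lines of a cell $a$, and $V(f)$ for the four lines of a flaw $f$. Two cells, flaws, or sets of lines \emph{meet} if they have a line in common, and otherwise they \emph{avoid} each other. Throughout,
$$
\beta = \frac{27}{256}, \qquad \lambda = \frac43, \qquad p = \frac{1}{n(n-1)}, \qquad \text{so that} \quad \beta \lambda^3 = \frac14, \quad 2 \beta \lambda^4 = \frac23 .
$$
Since $1 \leq \Delta \leq \beta n$, we have $n \geq 10$ and $\Delta - 1 \leq \beta(n-2)$. Each cell lies in at most $\Delta - 1$ flaws, so
\begin{equation}
\label{load}
\text{each line meets at most $n(\Delta-1) \leq \beta/p$ flaws.}
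\end{equation}

The distribution $\mu$ is uniform, and the oracle is that of \cite[Section 6]{HIK}. To resample $f = \{(x_1,y_1),(x_2,y_2)\}$, draw $z_1 \in [n] \setminus \{y_2\}$ and $z_2 \in [n]$ uniformly and independently, and replace $\pi$ by $(y_2 \ z_2)(y_1 \ z_1) \pi$. Here $(y \ z)$ exchanges $y$ and $z$, and is the identity if $y = z$.

For a real function $\phi$ on permutations, $\mu(\phi)$ is its mean, and $\preceq$ is the pointwise order. The matrix $A_f$ acts by $(A_f \phi)(\pi) = \bE[\phi(\mathbf R_f(\pi))]$ if $f$ holds at $\pi$, and $(A_f \phi)(\pi) = 0$ otherwise. We write $e_a, e_f$ for the indicators of $a \in \pi$ and $f \subseteq \pi$. Note that $A_f \vec 1 = e_f \preceq \vec 1$.

\section{Commutativity}
\label{sec:comm}

For a cell $a = (x,y)$, define a nonnegative matrix $T_a$ by
$$
(T_a \phi)(\pi) = e_a(\pi) \sum_{z \in [n]} \phi\bigl( (y \ z) \pi \bigr).
$$
For a flaw $f = \{a,b\}$, let $T_f = T_a T_b$; the order is immaterial by part (b) below. We also set $u_a = T_a \vec 1 = n e_a$ and $u_f = T_f \vec 1$.

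\begin{proposition}
\label{swap}
Let $a,b$ be cells and $f$ a flaw.
\begin{enumerate}
\item[(a)] $\mu(T_a \phi) = \mu(\phi)$ for every $\phi$.
\item[(b)] If $a$ avoids $b$, then $T_a T_b = T_b T_a$.
\item[(c)] $A_f = p T_f$. In particular, $u_f = e_f/p$ and $\mu(A_f \phi) = p \mu(\phi)$.
\item[(d)] If $f$ meets $a$, then $T_f u_a = u_f$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $a = (x,y)$, let $t_a(\sigma) = (y \ \ \sigma x) \sigma$. This permutation contains $a$, and the preimages under $t_a$ of any $\pi \ni a$ are the $n$ permutations $(y \ z)\pi$. So $(T_a \phi)(\pi)$ is the sum of $\phi$ over $t_a^{-1}(\pi)$, which gives (a).

For (b), rename the columns so that $a = (x,x)$ and $b = (x',x')$. Then $t_a$ cuts $x$ out of its cycle and makes it a fixed point, and $t_b$ does the same for $x'$. These two operations commute.

For (c), let $f = \{a,b\}$ with $a = (x_1,y_1)$ and $b = (x_2,y_2)$. If $a \in \pi$, then $b \in (y_1 \ z_1)\pi$ holds exactly when $b \in \pi$ and $z_1 \neq y_2$. So $(T_a T_b \phi)(\pi)$ vanishes unless $f \subseteq \pi$, in which case it is the sum of $\phi$ over the $1/p$ equally likely outcomes of the oracle.

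For (d), write $f = \{c,d\}$, where $c = (x,y)$ meets $a = (x',y')$. If $c \in \pi$, exactly one $z$ has $a \in (y \ z)\pi$: it is $y'$ if $x' = x$, and $\pi x'$ otherwise. So $T_c u_a = u_c$, and $T_f u_a = T_d u_c = u_f$.
\end{proof}

\section{Potentials and matrix bounds}
\label{sec:pot}

\begin{definition}
For a set of lines $U$, a function $\phi \succeq 0$ is a \emph{potential off $U$} if $A_f \phi \preceq \phi$ for every flaw $f$ which avoids $U$. When $U = \emptyset$, we simply call $\phi$ a \emph{potential}.
\end{definition}

The function $\vec 1$ is a potential, and potentials off $U$ are closed under sums and nonnegative multiples.

\begin{observation}
\label{mart}
Let $\phi$ be a potential. If $\phi$ dominates the indicator of an event, then this event ever occurs in the Search Algorithm with probability at most $\mu(\phi)$. If $e_f + A_f \phi \preceq \phi$, then $f$ is resampled at most $\mu(\phi)$ times in expectation.
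\end{observation}
\begin{proof}
Let $\pi_t$ be the state after $t$ steps, held constant after termination. Whichever flaw is selected, $\phi(\pi_t)$ is a nonnegative supermartingale of initial mean $\mu(\phi)$. Stopping it when the event first occurs gives the first claim. Under the second hypothesis, it remains a supermartingale when we add the number of resamplings of $f$ so far.
\end{proof}

\begin{observation}
\label{push}
If $\phi$ is a potential off $U$, and $S$ is a cell or a flaw, then $T_S \phi$ is a potential off $U \cup V(S)$. In particular, $u_S$ is a potential off $V(S)$.
\end{observation}
\begin{proof}
If $f$ avoids $U$ and $S$, then $A_f T_S \phi = T_S A_f \phi \preceq T_S \phi$ by Proposition~\ref{swap}(b,c).
\end{proof}

Our main lemma says that a missing line can be restored at the price of a factor $\lambda$ in the mean.

\begin{lemma}
\label{ext}
Let $W \subseteq U$ be sets of lines and let $\phi$ be a potential off $U$. There is a potential $\rho$ off $W$ such that $\mu(\phi + \rho) \leq \lambda^{|U \setminus W|} \mu(\phi)$ and
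\begin{equation}
\label{absorb}
A_f(\phi + \rho) \preceq \rho \qquad \text{for every flaw $f$ which meets $U$ and avoids $W$.}
\end{equation}
\end{lemma}

It follows that $\phi + \rho$ is also a potential off $W$. We call it an \emph{extension of $\phi$ from $U$ to $W$}.

\begin{proof}
We use downward induction on $|W|$. If $U = W$, take $\rho = 0$. Otherwise, pick $v \in U \setminus W$, let $W' = W \cup \{v\}$, and let $\phi_0 = \phi + \rho'$ be an extension of $\phi$ from $U$ to $W'$.

We define further potentials $\phi_1, \phi_2, \dots$ off $W'$. Given $\phi_k$, consider each flaw $f$ which meets $v$ and avoids $W$. By Observation~\ref{push}, $A_f \phi_k$ is a potential off $W' \cup V(f)$, and this set has three more lines than $W'$. By induction, $A_f \phi_k$ has an extension to $W'$ of mean at most $\lambda^3 p \mu(\phi_k)$. Let $\phi_{k+1}$ be the sum of these extensions. Then $A_f \phi_k \preceq \phi_{k+1}$ for each such $f$, and Eq.~(\ref{load}) gives
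$$
\mu(\phi_{k+1}) \leq \beta \lambda^3 \mu(\phi_k) = \mu(\phi_k)/4.
$$

Set $\rho = \rho' + \sum_{k \geq 1} \phi_k$. Then $\phi + \rho = \sum_{k \geq 0} \phi_k$ has mean at most $\frac43 \mu(\phi_0) \leq \lambda^{|U \setminus W|} \mu(\phi)$; in particular, the series converges at every state. Now let $f$ avoid $W$. If $f$ meets $v$, then $A_f \rho \preceq A_f(\phi + \rho) \preceq \sum_{k \geq 1} \phi_k \preceq \rho$. If not, then $f$ avoids $W'$, so $A_f \phi_k \preceq \phi_k$ for all $k$, and $\rho$ inherits both required inequalities from $\rho'$.
\end{proof}

\section{Simple distributional properties}
\label{sec:simple}

\begin{definition}
A number $h$ is \emph{admissible} if every flaw $f$ has a potential $\chi_f$ with
$$
u_f + A_f \chi_f \preceq \chi_f \qquad \text{and} \qquad \mu(\chi_f) \leq h.
$$
\end{definition}

Extending $u_f$ from $V(f)$ to $\emptyset$ shows that $\lambda^4$ is admissible. All our bounds will be expressed through an admissible number.

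\begin{proposition}
\label{bounds}
If $h$ is admissible, then the expected number of resamplings is at most $\beta h n/2$, and for every cell $a$ the output $\pi$ satisfies
$$
1 - \beta(1 + h + 2 \beta h) \ \leq \ n \Pr(a \in \pi) \ \leq \ 1 + 2 \beta h .
$$
\end{proposition}
\begin{proof}
By Observation~\ref{mart} applied to $p \chi_f$, each flaw is resampled at most $ph$ times in expectation. There are at most $n^2(\Delta-1)/2 \leq \beta n/(2p)$ flaws, which gives the first claim. So the algorithm terminates almost surely.

For the upper bound, define
\begin{equation}
\label{psi}
\psi_a = u_a + p \sum_{f \text{ meets } a} \chi_f .
\end{equation}
This is a potential off $V(a)$. If $f$ meets $a$, then Proposition~\ref{swap}(d) gives $A_f(u_a + p \chi_f) = p(u_f + A_f \chi_f) \preceq p \chi_f$. So $\psi_a$ is a potential. It dominates $n e_a$, and $\mu(\psi_a) \leq 1 + 2 \beta h$ by Eq.~(\ref{load}). Now apply Observation~\ref{mart}.

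For the lower bound, define
$$
\Xi = \frac{2p}{n-2} \sum_{f \text{ avoids } a} \chi_f \ + \ \frac{1}{n-1} \sum_{b: \{a,b\} \in \cF} \psi_b, \qquad \qquad \Lambda = T_a(\vec 1 - \Xi).
$$
The two sums pay for the two ways of losing $a$: it may be hit by a swap for another flaw, or become part of a flaw itself. The first sum has at most $(n-1)^2 (\Delta-1)/2 \leq (\Delta-1)/(2p)$ terms and the second has at most $\Delta - 1$. Since $\Delta - 1 \leq \beta(n-2)$, we get $\mu(\Xi) \leq \beta h + \beta(1 + 2 \beta h)$.

We claim that $\Lambda^+ = \max(\Lambda, 0)$ is a submartingale along the algorithm. It suffices to show that $(A_f \Lambda)(\sigma) \geq \Lambda(\sigma)$ whenever $\Lambda(\sigma) > 0$ and $f$ holds at $\sigma$. Here $a \in \sigma$, so $\Lambda(\sigma) = n - (T_a \Xi)(\sigma)$. We cannot have $f = \{a,b\}$, as then $(T_a \Xi)(\sigma) \geq (T_a u_b)(\sigma)/(n-1) = n$. Since $a$ and $f$ both lie in $\sigma$, it follows that $f$ avoids $a$. So $A_f \Xi \preceq \Xi - \frac{2}{n-2} e_f$, and
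$$
A_f \Lambda = T_a(e_f - A_f \Xi) \succeq \frac{n}{n-2} T_a e_f - T_a \Xi .
$$
Exactly $n-2$ of the swaps defining $T_a$ preserve $f$, so $(T_a e_f)(\sigma) = n-2$. This proves the claim.

Finally, $0 \preceq \Lambda^+ \preceq n e_a$, so the output satisfies $n \Pr(a \in \pi) \geq \bE[\Lambda^+(\pi)] \geq \mu(\Lambda) = 1 - \mu(\Xi)$.
\end{proof}

\section{A more detailed bound}
\label{sec:detail}

It remains to find a good admissible number. As a warm-up, let $h$ be admissible and $f = \{a,b\}$. The function $T_b \psi_a$, with $\psi_a$ as in Eq.~(\ref{psi}), is a potential off $V(b)$ which dominates $u_f$. Extending it to $\emptyset$ shows that $\lambda^2(1 + 2 \beta h)$ is admissible too. Iteration drives $h$ to $128/45$, and Proposition~\ref{bounds} already gives $17/32 \leq n \Pr(\pi x = y) \leq 8/5$.

To get below $1.59$, we avoid paying for both lines of $b$ on the leading term $u_f$. This is possible because, by Proposition~\ref{swap}(d), a flaw which meets one line of $b$ erases $b$ from that term altogether.

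\begin{lemma}
\label{boot}
If $h \geq 2$ is admissible, then so is $\frac53 + \frac{51}{128} h$.
\end{lemma}
\begin{proof}
Fix a flaw $f_0 = \{a,b\}$ and let $\phi = u_{f_0}$. Divide the flaws meeting $f_0$ into three classes: those in $\cA$ meet only $a$, those in $\cB$ meet only $b$, and those in $\cC$ meet both. Let $m = p |\cC|$. By Eq.~(\ref{load}), $p|\cA|$ and $p|\cB|$ are at most $2 \beta - m$.

\medskip
\noindent\emph{Flaws meeting $a$.} For $f \in \cA$, let $\omega_f = p T_b \chi_f$. By Proposition~\ref{swap}, $A_f(\phi + \omega_f) = p T_b(u_f + A_f \chi_f) \preceq \omega_f$. For $f \in \cC$, the function $A_f \phi$ is a potential off $V(f) \cup V(f_0)$, a set of at most six lines. Let $\omega_f$ be an extension of it to $V(b)$, of mean at most $p \lambda^4$. Then $\omega = \sum_{f \in \cA \cup \cC} \omega_f$ is a potential off $V(b)$, with $\mu(\omega) \leq (2 \beta - m) h + m \lambda^4$ and
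\begin{equation}
\label{omega}
A_f(\phi + \omega) \preceq \omega \quad \text{for $f \in \cA$}, \qquad \qquad A_f \phi \preceq \omega \quad \text{for $f \in \cC$}.
\end{equation}

\noindent\emph{Flaws meeting $b$.} For $g \in \cB \cup \cC$, choose a line $v \in V(g) \cap V(b)$, and let $\omega + \rho$ be an extension of $\omega$ from $V(b)$ to $\{v\}$. Define
$$
\theta_g = \begin{cases} A_g \phi + A_g(\omega + \rho) & \text{if $g \in \cB$,} \\ A_g(\omega + \rho) & \text{if $g \in \cC$.} \end{cases}
$$
We claim that $\theta_g$ is a potential off $V(g)$. The term $A_g(\omega + \rho)$ is one by Observation~\ref{push}. So let $g \in \cB$, and let $f$ avoid $g$.
\begin{itemize}
\item Suppose $f$ avoids $a$. By Proposition~\ref{swap}(d), $A_g \phi = p T_a T_g u_b = p T_a u_g$. This is a potential off $V(a) \cup V(g)$, so $A_f \theta_g \preceq \theta_g$.
\item Suppose $f$ meets $a$. Then $A_f(\phi + \omega + \rho) \preceq \omega + \rho$. Indeed, for $f \in \cA$ we add $A_f \rho \preceq \rho$ to Eq.~(\ref{omega}), and for $f \in \cC$ we add $A_f(\omega + \rho) \preceq \rho$, which is Eq.~(\ref{absorb}). Applying $A_g$, which commutes with $A_f$, gives $A_f \theta_g \preceq \theta_g$.
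\end{itemize}
Now extend each $\theta_g$ from $V(g)$ to $\emptyset$, and let $\Theta$ be the sum of the extensions. It is a potential, and by Eq.~(\ref{absorb}) it satisfies $\theta_g + A_g \Theta \preceq \Theta$ for all $g \in \cB \cup \cC$. Moreover,
$$
\mu(\Theta) \leq \lambda^4 \bigl( p |\cB| + 2 \beta \lambda \mu(\omega) \bigr) \leq \tfrac23 - m \lambda^4 + \tfrac89 \mu(\omega).
$$

\noindent\emph{The new potential.} Let $\chi = \phi + \omega + \Theta$. Each of the three terms is a potential off $V(f_0)$. If $f$ meets $f_0$, then $A_f \chi \preceq \omega + \Theta = \chi - \phi$. For $f \in \cA$ this follows from Eq.~(\ref{omega}); for $f \in \cB$, from $A_f(\phi + \omega) \preceq \theta_f$; and for $f \in \cC$, from $A_f \phi \preceq \omega$ and $A_f \omega \preceq \theta_f$. So $\chi$ is a potential, and the case $f = f_0$ gives $u_{f_0} + A_{f_0} \chi \preceq \chi$. Its mean is
$$
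\mu(\chi) \leq \tfrac53 + \tfrac{17}{9} \mu(\omega) - m \lambda^4 \leq \tfrac53 + \tfrac{51}{128} h + \tfrac{m}{9} (8 \lambda^4 - 17 h),
$$
and the last term is nonpositive since $h \geq 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Starting from $\lambda^4 = 256/81$, Lemma~\ref{boot} produces admissible numbers decreasing to the fixed point $h = 640/231$. By continuity, the bounds of Proposition~\ref{bounds} hold for this $h$. They are
\[
\frac{\beta h}{2} < 0.15, \qquad 1 + 2 \beta h = \frac{122}{77} < 1.585, \qquad 1 - \beta(1 + h + 2 \beta h) = 1 - \frac{27}{256} \cdot \frac{1006}{231} > 0.54. \qedhere
\]
\end{proof}

\section{General commutative oracles}
\label{sec:general}

Now let $\mu$ be a positive distribution on any finite state space, and let $\cF$ be a finite set of flaws with transition matrices $A_f$. Suppose that the oracle is matrix-commutative in the sense of \cite{HIK}: there is a graph on $\cF$, with neighborhoods $\Gamma(f)$, such that $A_f A_g = A_g A_f$ for nonadjacent $f,g$. Let $w(f)$ satisfy $\mu(A_f \phi) \leq w(f) \mu(\phi)$ for all $\phi \succeq 0$. For $\cG \subseteq \cF$, define
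$$
Z(\cG) = \sum_{\text{independent } I \subseteq \cG} \ \prod_{f \in I} (-w(f)).
$$
Shearer's criterion \cite{She} is that $Z(\cG) > 0$ for all $\cG$. For an event $E$, let $\check \Gamma(E)$ be the set of flaws whose resampling can move a state from outside $E$ into $E$.

\begin{theorem}
\label{general}
Under Shearer's criterion and any selection rule, the expected number of resamplings of a flaw $f$, and the probability that an event $E$ ever occurs, are respectively at most
$$
w(f) \frac{Z(\cF \setminus (\Gamma(f) \cup \{f\}))}{Z(\cF)} \qquad \text{and} \qquad \mu(E) \frac{Z(\cF \setminus \check \Gamma(E))}{Z(\cF)}.
$$
\end{theorem}
\begin{proof}
Call $\phi \succeq 0$ a potential \emph{for} $\cG$ if $A_f \phi \preceq \phi$ for all $f \in \cG$. We claim that if $\cH \subseteq \cG$ and $\phi$ is a potential for $\cH$, then there is a potential $\rho$ for $\cG$ with
$$
\mu(\phi + \rho) \leq \mu(\phi) Z(\cH)/Z(\cG), \qquad \qquad A_f(\phi + \rho) \preceq \rho \quad \text{for all $f \in \cG \setminus \cH$}.
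$$
We use induction on $|\cG|$, taking $\rho = 0$ if $\cH = \cG$. Otherwise, pick $f \in \cG \setminus \cH$, let $\cG' = \cG \setminus \{f\}$, and let $\phi_0 = \phi + \rho'$ be given by the claim for $\cH \subseteq \cG'$. If $\phi_k$ is a potential for $\cG'$, then by commutativity $A_f \phi_k$ is a potential for $\cG' \setminus \Gamma(f)$. By induction, it is dominated by a potential $\phi_{k+1}$ for $\cG'$ with
$$
\mu(\phi_{k+1}) \leq w(f) \frac{Z(\cG' \setminus \Gamma(f))}{Z(\cG')} \mu(\phi_k) = \Bigl( 1 - \frac{Z(\cG)}{Z(\cG')} \Bigr) \mu(\phi_k).
$$
Set $\rho = \rho' + \sum_{k \geq 1} \phi_k$. Then $\mu(\phi + \rho) \leq \mu(\phi_0) Z(\cG')/Z(\cG)$ and $A_f(\phi + \rho) \preceq \rho$, while the inequalities for flaws in $\cG'$ are inherited from $\rho'$. This proves the claim.

The function $A_f \vec 1$ is a potential for $\cF \setminus (\Gamma(f) \cup \{f\})$ of mean at most $w(f)$, and the indicator of $E$ is a potential for $\cF \setminus \check \Gamma(E)$. Apply the claim to each with $\cG = \cF$, and then Observation~\ref{mart}, whose proof is valid for any oracle.
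\end{proof}

By the identities of Kolipaka \& Szegedy \cite{KS} (see also \cite{HV}), these two expressions equal the sums over witness DAGs written $\Psi(f)$ and $\mu(E) \overline \Psi(\check \Gamma(E))$ in \cite{HIK}. So, under Shearer's criterion, Theorem~\ref{general} recovers the running-time bound and the general distributional bound (Theorem 4.2) of that paper. We have not treated its results on parallel algorithms or on matchings of the clique.

\end{document}
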